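\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{nr}[theorem]{}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\textup{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\textup{C}}
\newcommand{\OO}{\textup{O}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\eps}{\varepsilon}

\title{The first Zassenhaus conjecture in varieties of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S34, 16U60, 20C05, 20C10}
\keywords{integral group ring, torsion units, Zassenhaus conjecture, direct products, varieties of finite groups}

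\begin{document}

\begin{abstract}
We determine all classes of finite groups which are closed under subgroups, quotients and direct products and in which the first Zassenhaus conjecture (ZC1) holds. The criterion is purely group theoretic. It implies that every group in such a class is metanilpotent and has a Sylow tower.

The nilpotent groups form a maximal class of this kind. For each prime $p$, so do the groups with a normal Sylow $p$-subgroup and a $2$-Engel complement. Further, (ZC1) holds for all finite groups of exponent dividing $e$ only if $e$ is a prime power, and it can fail for the direct product of two groups of coprime orders which both satisfy it.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\V(\ZZ G)$ be the group of units of augmentation $1$ in the integral group ring $\ZZ G$. The study of its torsion elements has been guided by the following statement of Zassenhaus \cite{Zas}.

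\medskip
\textbf{First Zassenhaus conjecture (ZC1).} Each element of finite order in $\V(\ZZ G)$ is conjugate within $\QQ G$ to an element of $G$.
\medskip

Weiss proved this for nilpotent groups \cite{Wei}, and Hertweck for Sylow-by-abelian groups, that is, groups with a normal Sylow subgroup and abelian quotient \cite{Her06}. It is also true for cyclic-by-abelian groups \cite{CMdR}. B\"achle, Kimmerle and Serrano \cite{BKS} asked how (ZC1) behaves under direct products. They proved it for products of Sylow-by-abelian groups in which the normal Sylow subgroups together form a Hall subgroup. On the other hand, Eisele and Margolis \cite{EM} found metabelian counterexamples, among candidates proposed in \cite{MdRalg}.

The problem is therefore to find out where the conjecture is true. A classification of the individual groups has been regarded as almost hopeless \cite{MdRpap}. In this article we solve the problem for \emph{varieties}, by which we mean classes of finite groups closed under subgroups, quotients and finite direct products. The theorems of Weiss and Hertweck are statements about varieties.

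Let $\VV$ be a variety. For different primes $p$ and $q$ write $q\to p$ if, in some group of $\VV$, a $q$-element normalizes a $p$-subgroup without centralizing it. Up to the direction of the arrows this is the $N$-critical graph of \cite{MV}. Let $\NN$ be the set of primes $q$ such that an arrow leaves $q$ and $\VV$ contains a non-abelian $q$-group.

The primes in $\NN$ require two further notions. A \emph{full triple} for $s\to p$ is a triple $(P,R,y)$ in which $P\rtimes R\in\VV$, $P\neq1$ is a $p$-group, $R$ is a $p'$-group, and $y\in R$ is an $s$-element with $P=[P,\langle y^R\rangle]$. Write $s\Rightarrow q$ if $q\in\NN$ and, in some such triple, a $q$-element of $R$ does not centralize $\C_P(y)$. Here $s=q$ is allowed. Call $s$ \emph{wild} if there is a chain $s=q_0\Rightarrow q_1\Rightarrow\dots\Rightarrow q_k$ in which a prime is repeated.

\begin{theorem}\label{main}
All groups in a variety $\VV$ satisfy \textup{(ZC1)} if and only if the following conditions hold.
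\begin{itemize}
\item[(Z1)] At most one arrow $\to$ leaves each prime, and these arrows form no oriented cycle.
\item[(Z2)] Let $q\in\NN$ and $X=Q\rtimes R\in\VV$, with $Q$ a $q$-group and $R$ a $q'$-group. Then $\C_Q(R)$ is normal in $X$, and $y\,\C_{[y,X]}(R)\subseteq y^X$ for all $y\in Q$.
\item[(Z3)] If $s\to q$ with $s,q\in\NN$, then $\C_P(y)=1$ in every full triple $(P,R,y)$ for $s\to q$.
\item[(Z4)] No arrow $\to$ ends at a wild prime, and those leaving wild primes all end at the same prime.
\end{itemize}
\end{theorem}

If $\NN$ is empty, only (Z1) remains. For instance, let $D_{10}$ be dihedral of order $10$. Then (ZC1) holds in the variety generated by $A_4\times D_{10}$, and fails in those generated by $S_3\times D_{10}$ and by $S_3\times A_4$. Condition (Z2) forces the $q$-groups of $\VV$ to be $2$-Engel, and it says no more if no arrow ends at $q$.

In Section~\ref{sec:tower} we prove that the conditions are sufficient. Section~\ref{sec:perturb} gives a method for producing torsion units from small perturbations of a group element. It is designed so that the factors of a direct product can remove each other's local obstructions. We use it in Section~\ref{sec:products} to prove necessity. Section~\ref{sec:special} contains the consequences stated in the abstract and the explicit form of the theorem for metabelian groups.

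The positive part rests on Hertweck's $p$-adic results. The use of bimodules, reduced norms and fibre products to construct units follows Eisele and Margolis \cite{EM}. The eigenvalue estimates in Lemma~\ref{mix} are in the spirit of the inequalities of Cliff and Weiss \cite{CW,MdRcw}.

\section{Preliminaries}

All groups are finite. We write $g_\pi$ for the $\pi$-part of an element of finite order, $\sim$ for conjugacy, and $\ZZ_p$ for the $p$-adic integers. The subgroup $[y,X]$ is generated by the commutators $[y,a]=y^{-1}y^a$ with $a\in X$. Standard facts on coprime action are used freely. In particular, elements of order prime to $|N|$ which are conjugate modulo a solvable normal subgroup $N$ are conjugate.

The partial augmentation $\eps_g(u)$ is the sum of the coefficients of $u$ on the class $g^G$. We say that $u$ is \emph{supported} on the elements $g$ with $\eps_g(u)\ne0$.

\begin{nr}\label{facts}
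Let $u\in\V(\ZZ G)$ be a torsion unit.
\begin{enumerate}
\item If a torsion unit $w$ of augmentation $1$ in $\ZZ G$ or $\ZZ_pG$ has a non-zero rational integer as its coefficient at a central element $z$, then $w=z$.
\item If $\eps_g(u)\neq0$, then the order of $g$ divides that of $u$ \cite[Theorem~2.3]{Her07}.
\item $u$ is conjugate in $\QQ G$ to an element of $G$ if and only if each power of $u$ is supported on a single class \cite[Theorem~2.5]{MRSW}.
\item If $u_p$ maps to $1$ in $\ZZ[G/\OO_p(G)]$, then $u_p$ is conjugate in $\ZZ_pG$ to some $x\in\OO_p(G)$ \textup{(Hertweck, see \cite{Mar})}. In this case $\eps_g(u)=0$ unless $g_p\sim x$ \cite[Lemma~2.2]{Her08}.
\end{enumerate}
\end{nr}

Statement (1) is the Berman--Higman argument: the coefficient is the average of the eigenvalues of $wz^{-1}$ in the regular representation. The next lemma is a standard application of the Brauer construction.

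\begin{lemma}\label{local}
In the situation of \ref{facts}(4), put $C=\C_G(x)$. There is a unit $v\in\ZZ_pC$, of order dividing that of $u_{p'}$, whose powers are supported on $p'$-elements and satisfy $\eps_h(v^k)=\eps_{xh}(u_pu_{p'}^k)$ for all $p'$-elements $h\in C$.
\end{lemma}

\begin{proof}
After conjugation in $\ZZ_pG$ we have $u_p=x$, and $w=u_{p'}$ commutes with $x$. Apply the Brauer homomorphism to $w$, and lift the resulting unit of $\FF_pC$ to a unit $v\in\ZZ_pC$ of the same order. The lattice $\ZZ_pC$ is projective for $\langle v\rangle\times C$, which gives the claim on supports.

The maps $\sigma\colon a\mapsto xax^{-1}$ and $\tau\colon a\mapsto w^kah^{-1}$ of $\ZZ_pG$ commute, and $\sigma\tau$ has trace $|\C_G(xh)|\,\eps_{xh}(xw^k)$. Over an unramified extension of $\ZZ_p$, the eigenlattices of $\tau$ are direct summands, hence permutation lattices for $\langle\sigma\rangle$. On each of them the trace of $\sigma$ is the dimension of the Brauer quotient. So the trace of $\sigma\tau$ is the value at $\tau$ of the Brauer character of $\FF_pC$. This value is $|\C_C(h)|\,\eps_h(v^k)$, and $\C_C(h)=\C_G(xh)$.
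\end{proof}

By Levi's theorem a $2$-Engel group has class at most $3$ and satisfies
\begin{equation}\label{levi}
[y,[a,b]]=[y,a,b]^{-1};
\end{equation}
see \cite[12.3.6]{Rob}.

\begin{lemma}\label{groups}
Let $\VV$ be a variety.
\begin{enumerate}
\item If $q\to p$, then $\VV$ contains a Frobenius group $V\rtimes\langle t\rangle$, where $t$ has order $q$ and $V$ is a simple $\FF_p\langle t\rangle$-module.
\item If $\VV$ contains a non-abelian $q$-group, then it contains a $q$-group $J$ which has a non-central element $k$ of order $q$, and in which $J'=\langle z\rangle$ has order $q$.
\item All $q$-groups of $\VV$ are $2$-Engel if and only if $y^Q=y[y,Q]$ for all $q$-groups $Q\in\VV$ and all $y\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pass to a chief factor on which the $q$-element acts non-trivially, and then to the subgroup of order $q$ of the induced automorphism group.

(2) Take a quotient $J_1$ with $|J_1'|=q$ and a non-central $k_1\in J_1$. Let $\langle a\rangle$ be cyclic of the same order as $k_1$. Factor $J_1\times\langle a\rangle$ by the central subgroup $\langle(k_1,a)^q\rangle$, which meets $J_1'$ trivially.

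(3) In a $2$-Engel group \eqref{levi} gives $[y,b][y,a]=[y,ab[a,b]]$, so the commutators $[y,a]$ form a subgroup.

Conversely, suppose that the condition on classes holds and that some $q$-group in $\VV$ is not $2$-Engel. It has a $2$-generator section $T$ of class $3$ with $\gamma_3(T)$ of exponent $q$, and $T$ is not $2$-Engel. Let $F\in\VV$ be free on $x,a,b$ in the variety generated by $T$. Then $[x,a,b]=[x,w]$ for some $w$, which we may take of the form $x^ia^jb^k[a,b]^l[x,a]^m[x,b]^{m'}$. Thus
\[
[x,a,b]=\bigl([x,a^j][x,[x,a]]^m\bigr)\bigl([x,b^k][x,[x,b]]^{m'}\bigr)[x,a,b]^{jk}[x,[a,b]]^l .
\]
The substitutions $b=1$ and $a=1$ show that both large brackets are trivial. In particular $[x,a]^j\in\gamma_3(F)$, so $q\mid j$. Hence $[x,a,b]=[x,[a,b]]^l$, and $b=a$ gives the law $[x,a,a]=1$, a contradiction.
\end{proof}

\section{Groups with a Sylow Tower}\label{sec:tower}

In this section $\VV$ satisfies (Z1)--(Z4) and $G\in\VV$. We consider only the primes dividing $|G|$ and the arrows between them. A \emph{sink} is a prime left by no such arrow $\to$. Let $\pi(p)$ consist of $p$ and all primes from which a path of arrows $\to$ leads to $p$.

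If no arrow ends at $q$, then $G$ has a normal $q$-complement by Frobenius' theorem. By induction $G$ has a normal Hall $\pi'$-subgroup whenever $\pi$ is a union of sets $\pi(q)$. In particular $G$ has a Sylow tower, and for each $p$ we get
\begin{equation}\label{dec}
G=K\rtimes(P\rtimes R),\qquad R=\prod_{q\to p}R_q .
\end{equation}
Here $K$ is a $\pi(p)'$-group, $P$ is a $p$-group, and $R_q$ is a $\pi(q)$-group with a normal Sylow $q$-subgroup. We regard $R_q$ also as a quotient of $G$.

By (Z1) and coprime action, $R$ centralizes $K$ and $\OO^q(R_q)$ centralizes $P$. Hence the normal closure $[P,R]R$ of $R$ in $PR$ centralizes $K$, and the normal subgroups of $PR$ contained in it are normal in $G$. Moreover $G/[P,R]$ is the direct product of $R$ and a group of coprime order.

For a $p$-element $x$ and $q\to p$, let $H_q(x)$ be the image of $\C_G(x)$ in $R_q$. It contains $\OO^q(R_q)$. If $x\in P$, it is the stabilizer in $R_q$ of the class $x^P$. For $q$-elements $a,b\in\C_G(x)$ we have
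\begin{equation}\label{pair}
xa\sim xb\iff\text{the images of $a$ and $b$ are conjugate in }H_q(x).
\end{equation}

\begin{lemma}\label{classes}
Let $g,h\in G$. Suppose that $g_p\sim h_p$ for all $p$, and that $g_pg_q\sim h_ph_q$ for all arrows $q\to p$ with $q\in\NN$. Then $g\sim h$.
\end{lemma}

\begin{proof}
Order the primes so that each arrow ends at an earlier prime. Let $\sigma$ be an initial segment and $q$ the next prime, so that $\sigma\cap\pi(q)=\emptyset$. By induction assume $g_\sigma=h_\sigma=c$. We must show that $g_q$ and $h_q$ are conjugate in $\C_G(c)$. This is clear if $q$ is a sink, since a Hall $\pi(q)$-subgroup is then a direct factor of $G$.

Let $q\to p$ and $x=c_p$. Choose a Hall subgroup of $\C_G(x)$ for the set $\pi(p)\setminus\{p\}$ which contains the corresponding part of $c$. It is conjugate to a subgroup of $R$, so its $\pi(q)$-factor centralizes its other factors and $K$. That factor therefore centralizes $c$, and $\C_G(c)$ maps onto $H_q(x)$. The kernel is a $q'$-group, so it suffices that the images of $g_q$ and $h_q$ be conjugate in $H_q(x)$. For $q\in\NN$ this is \eqref{pair}. Otherwise the Sylow $q$-subgroup is abelian, so $R_q=\OO^q(R_q)\mathrm Z(R_q)$, and it follows from $g_q\sim h_q$.
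\end{proof}

Suppose from now on that $G\in\VV$ is of minimal order such that the support $S$ of some torsion unit $u\in\V(\ZZ G)$ contains more than one class. Partial augmentations add up under passage to a quotient. Hence
\begin{equation}\label{minimal}
\text{for $1\neq N\trianglelefteq G$, two different classes in $S$ have the same image in $G/N$.}
\end{equation}
Call $p$ \emph{good} if $u_p$ maps to $1$ in $\ZZ[G/\OO_p(G)]$. Then the elements $g_p$, $g\in S$, are all conjugate. Sinks are good, as their Sylow subgroups are normal. A prime $q\in\NN$ with $q\to p$ is \emph{settled} if the elements $g_pg_q$, $g\in S$, are all conjugate. Sinks and primes outside $\NN$ are settled by convention.

\begin{lemma}\label{good}
Let $s\to p$ with $p$ good. Then $s$ is good in each of the following cases.
\begin{itemize}
\item[a)] $s,p\in\NN$.
\item[b)] The prime $p$ and all $q$ with $s\Rightarrow q$ are settled.
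\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{dec}, and assume that $s$ is not good. The group $T=R_s/\C_{R_s}(P)$ is an $s$-group, and the Sylow $s$-subgroup of $\C_{R_s}(P)$ is $\OO_s(G)$. So the kernel of $G/\OO_s(G)\to T$ is an $s'$-group. By \ref{facts}(1) and (2), $u_s$ does not map to $1$ in $\ZZ T$, and some $g\in S$ has a non-trivial image in $T$. We may assume $y=g_s\in R$, and we have $x=g_p\in\OO_p(G)\le P$.

Put $Y=\langle y^R\rangle$ and $N=[P,Y]$. Then $1\neq N\trianglelefteq G$, and $(N,R,y)$ is a full triple. From $P=N\C_P(Y)$ we obtain
\begin{equation}\label{fix}
\C_P(y)=\C_N(y)\,\C_P(Y),
\end{equation}
and this group contains $x$. Let $xa,xb\in S$ be conjugate modulo $N$, where $a,b$ are $p'$-elements of $\C_G(x)$. We show that $xa\sim xb$, contrary to \eqref{minimal}.

a) By (Z3) we have $\C_N(y)=1$. So $K\C_P(Y)R$ is a complement to $N$ containing $x$, and the conjugating element can be chosen in $\C_G(x)$. Then $a$ and $b$ are conjugate in $\C_G(x)$ modulo the $p$-group $\C_N(x)$, hence conjugate in $\C_G(x)$.

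b) We have $a\sim b$ in $G$. By Lemma~\ref{classes} it remains to prove $xa_q\sim xb_q$ for $q\in\NN$ with $q\to p$ and $s\not\Rightarrow q$. Every $q$-element $t\in R_q$ centralizes $\C_N(y)$, and so normalizes $\C_P(y)$ by \eqref{fix}. Suppose that $t$ stabilizes the class of $x$ in $P/N\cong\C_P(y)/\C_N(y)$. Then it fixes a coset $x^c\C_N(y)$ with $c\in\C_P(y)$, and by coprime action it fixes $x^c$. Thus $H_q(x)$ does not grow on passing to $G/N$, and \eqref{pair} applies.
\end{proof}

\begin{lemma}\label{settle}
Let $q\to p$, where $p$ and $q$ are good and $q$ is not wild. Then $q$ is settled.
\end{lemma}

\begin{proof}
We may assume $q\in\NN$, and we use induction on $|\pi(q)|$. If $r\to q$ and $r\in\NN$, then $r$ is good by Lemma~\ref{good}a) and not wild by (Z3). So all $r$ with $r\to q$ are settled.

Let $x\in P$ be the $p$-part of an element of $S$. Put $H=H_q(x)$, write $R_q=Q\rtimes R_1$ with $Q$ the Sylow $q$-subgroup, and let $Q_0=\C_Q(R_1)$. By (Z2), $Q_0$ is normal in $R_q$, and so it commutes with the normal closure $\OO^q(R_q)$ of $R_1$. We have $R_q=\OO^q(R_q)Q_0$ and $H=\OO^q(R_q)(H\cap Q_0)$.

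The subgroup $H$ is normal in $R_q$. Indeed, a $q$-element $y\in H$ fixes an element of $x^P$. Since $q\not\Rightarrow q$, the decomposition \eqref{fix} shows that $\langle y^R\rangle$ centralizes $\C_P(y)$. Hence $\langle y^R\rangle\le H$.

Now let $xh\in S$ have $p$-part $x$. Let $y\in H$ be the image of $h_q$ and put $L=[y,H]$. For $a\in Q_0$ the element $[y,a]$ lies in $H\cap Q_0$ and commutes with $\OO^q(R_q)$. The group $Q$ is $2$-Engel by (Z2) and Lemma~\ref{groups}(3), so \eqref{levi} gives $[y,a,w]\in L$ for $w\in H\cap Q_0$. If $[y,a]$ itself lies in $L$, then it lies in $\C_L(R_1)$, and (Z2) applied to $H$ gives $y^a\in y^H$. We have shown:
\begin{equation}\label{sep}
y^{R_q}\text{ is central in $H$ modulo $L$,}\qquad y^{R_q}\cap yL=y^H .
\end{equation}

The image of $\C_G(x)$ in $G/[P,R]$ is $H\times B$, with $|B|$ prime to $|H|$. Let bars denote images in $H/L\times B$. Suppose that $xh'\in S$ has $p$-part $x$ and that $\bar h'\sim\bar h$. As $q$ is good, \eqref{sep} and \eqref{pair} give $xh'_q\sim xh_q$. As the kernel of the bar map is a $\{p,q\}$-group, we also have $xh'_{q'}\sim xh_{q'}$. The primes $r\to q$ are settled, so Lemma~\ref{classes} yields $xh'\sim xh$. Consequently the unit $v$ of Lemma~\ref{local} satisfies $\eps_{\bar h}(\bar v)=\eps_{xh}(u)\neq0$.

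The partial augmentations of $v_q$ come from $u_pu_q$. They are integers, and $v_q$ is supported on $G$-conjugates of $h_q$. By \eqref{sep} and \ref{facts}(1), $\bar v_q$ is a central group element. Since $\bar v_{q'}$ is supported on $q'$-elements, it follows that $\bar v_q=yL$.

If $y'$ arises from another element of $S$, then $y'\in y^{R_q}$. By \eqref{sep} and symmetry, $[y',H]=L$. So $y'L=\bar v_q=yL$, and $y'\in y^H$. Now \eqref{pair} shows that $q$ is settled.
\end{proof}

\begin{theorem}\label{sufficient}
If $\VV$ satisfies \textup{(Z1)--(Z4)}, then \textup{(ZC1)} holds for all groups in $\VV$.
\end{theorem}

\begin{proof}
By \ref{facts}(3) we may assume that $G$, $u$ and $S$ are as above. We claim that every prime $s$ which is not wild is good and settled. We use induction on the distance from $s$ to a sink. For equal distance we use induction along $\Rightarrow$, which has no cycles on these primes. Let $s\to p$. Then $p$ is not wild by (Z4). A prime $q$ with $s\Rightarrow q$ is not wild either, and $q\to p$. So Lemmas~\ref{good}b) and~\ref{settle} prove the claim.

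Let $\Omega$ be the set of wild primes which are not sinks. By Lemma~\ref{classes} it is not empty. By (Z4) its members point to a single prime $p$, which is good, and $R_q$ is a $q$-group for $q\in\Omega$. Let $x$ and $v$ be as in Lemma~\ref{local}, and consider the quotient $H=\prod_{q\in\Omega}H_q(x)$ of $\C_G(x)$. By Lemma~\ref{classes} and \eqref{pair}, the class of $xh\in S$ is determined by the class of the image $y$ of $h$ in $H$. We have $y^H=y[y,H]$ by (Z2). Hence the image of $v$ in $\ZZ_p[H/[y,H]]$ has coefficient $\eps_{xh}(u)$ at the central element $y[y,H]$. By \ref{facts}(1) this coefficient is $1$. So all non-zero partial augmentations of $u$ equal $1$. Their sum is $1$, a contradiction.
\end{proof}

\section{Perturbing Group Elements}\label{sec:perturb}

Fix a cyclic group $U=\langle c\rangle$ of order $n$, and put $m=2\varphi(n)$. For a prime $\ell$, a \emph{lattice} will mean a $\ZZ_\ell[U\times G]$-lattice which is projective over $\ZZ_\ell G$.

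For a unit $w$ with $w^n=1$, let $[w]$ be the group ring of $G$ with $c$ acting as $w$ from the left and $G$ acting from the right. We use the same symbol for its character, whose value at $(c,h)$ is $|\C_G(h)|\,\eps_h(w)$. Two units are conjugate if and only if these modules are isomorphic. For a group element $g$, the module $[g]$ is induced from the module $[g]$ of any subgroup containing $g$. Tensor products carry the diagonal action of $U$, so that $[g_1g_2]=[g_1]\otimes[g_2]$ for $G_1\times G_2$.

Write $Y\preceq\kappa M$ if every indecomposable lattice occurs in $Y$ at most $\kappa$ times as often as in $M$. By the Krull--Schmidt theorem this relation is preserved by additive functors.

A \emph{perturbation} is a triple $(G,g,D)$ with $g\in G$ and $D=\sum a_h[h]$. Here $g^n=1$, the sum runs over non-conjugate elements with $h^n=1$, and the $a_h$ are integers, not all zero, with sum $0$.

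\begin{proposition}\label{realize}
Let $(G,g,D)$ be a perturbation. Suppose that for every prime $\ell$ there are lattices $Y_\ell$ and $Y'_\ell$ whose characters have difference $D$, with $Y_\ell'\preceq\frac1{m+1}[g]$. Then there is a torsion unit $u\in\V(\ZZ G)$ with character $[u]=[g]+mD$. In particular \textup{(ZC1)} fails for $G$.
\end{proposition}

\begin{proof}
Write $D$ as the difference of the characters of $\QQ[U\times G]$-modules $W$ and $W'$ without common constituents. Then $\QQ_\ell Y_\ell\cong\QQ_\ell W\oplus T_\ell$ and $\QQ_\ell Y'_\ell\cong\QQ_\ell W'\oplus T_\ell$ for some $T_\ell$. Since $D$ vanishes on $G$, there are $G$-isomorphisms $W\cong W'$ and $Y_\ell\cong Y'_\ell$.

Over $\QQ$ we can write $[g]=W'^{\,m}\oplus Z$, where $Z$ contains every constituent of $[g]$. On each copy of $W'$ replace the action of $U$ by the one transported from $W$. This defines $w\in\QQ G$ with $[w]=[g]+mD$. In each simple component, every eigenvalue of $g$ is an eigenvalue of $w$. Replacing $Y_\ell'^{\,m}$ by $Y_\ell^m$ in the same way defines $u_\ell\in\ZZ_\ell G$.

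We claim that $u_\ell=\alpha_\ell^{-1}w\alpha_\ell$ for some $\alpha_\ell\in\QQ_\ell G$ of reduced norm $1$. Conjugation by a unit commuting with $g$ moves the $m$ rational copies of $W'$ to those inside $\QQ_\ell Y_\ell'^{\,m}$. After this, $w$ and $u_\ell$ are conjugate by a $G$-automorphism $\beta^{\oplus m}\oplus1$, whose reduced norm is an $m$-th power. Consider a simple component of $\QQ_\ell G$ with centre $F$. The reduced norms of the units commuting with $w$ form the product of the norm groups of the extensions $F(\zeta)/F$, where $\zeta$ runs over the eigenvalues of $w$. This product contains the corresponding group for $g$, and it contains all $m$-th powers. We can therefore correct the norm by a unit commuting with $w$.

Take $u_\ell=w$ and $\alpha_\ell=1$ whenever $w\in\ZZ_\ell G$. As $m+1>2$, the modules $W'$ and $\QQ_\ell Y'_\ell$ have no part belonging to a totally definite quaternion component of $\QQ G$, so we may take $\alpha_\ell=1$ in those components. In the other components the rational elements of reduced norm $1$ are dense in the finite ad\`eles of reduced norm $1$, by Eichler's strong approximation theorem \cite[\S51]{CR}. Hence there is $\alpha\in\QQ G$ lying in $\alpha_\ell(\ZZ_\ell G)^\times$ for all $\ell$, and $u=\alpha^{-1}w\alpha$ lies in $\ZZ G$. Its partial augmentations have sum $1$, and one of them is negative since $m\ge2$.
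\end{proof}

For a set $\sigma$ of primes let $E_\sigma=\ZZ_\ell[U/U_{\sigma'}]$. The lattice $E_\sigma\otimes Y$ depends only on the restriction of $Y$ to $U_{\sigma'}\times G$. In particular $E_\sigma\otimes[g]$ depends only on $g_{\sigma'}$.

We say that at $\ell$ a perturbation \emph{needs} $\sigma$ and \emph{supplies} $\tau$, with \emph{size} $\kappa$, if there are lattices $Y=Y_1\oplus Y_2$ and $Y^*$ such that $D$ is the difference of the characters of $Y_1$ and $Y_2$, and
\[
E_\sigma\otimes Y\cong E_\sigma\otimes Y^*,\qquad E_\tau\otimes Y^*\preceq\kappa[g].
\]

\begin{corollary}\label{product}
Let finitely many perturbations $(G_i,g_i,D_i)$ be given. Suppose that at each $\ell$ every prime needed by one of them is supplied by one of them, and that the product of the sizes is at most $1/(m+1)$. Then \textup{(ZC1)} fails for $\prod G_i$.
\end{corollary}

\begin{proof}
Put $g=\prod g_i$ and $D=\bigotimes D_i$; this is again a perturbation. Fix $\ell$ and let $\tau$ be the set of all supplied primes. The tensor product of the lattices $Y$ splits as $Y_+\oplus Y_-$, where the characters of $Y_+$ and $Y_-$ have difference $D$. After tensoring with $E_\tau$, each factor $Y$ may be replaced by its $Y^*$. So $E_\tau\otimes Y_-\preceq\frac1{m+1}[g]$. Let $I$ be the augmentation ideal of $E_\tau$, and apply Proposition~\ref{realize} with $Y_\ell=Y_+\oplus(I\otimes Y_-)$ and $Y'_\ell=E_\tau\otimes Y_-$.
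\end{proof}

The following lemma will be used to supply the prime $\ell$ itself.

\begin{lemma}\label{free}
Let $n$ be squarefree, let $y\in G$ have prime order $\ell\mid n$, and let $f$ be a central idempotent of $\ZZ_\ell G$. If $(y-1)^{\ell-1}$ is non-zero on every simple $f\FF_\ell G$-module, then $E_\ell\otimes f[y]\preceq\kappa[y]$ for some $\kappa$.
\end{lemma}

\begin{proof}
The indecomposable summands of $E_\ell\otimes f[y]$ are the projective lattices $E_\ell\otimes e\ZZ_\ell G$, with $e=ef$ a primitive idempotent. Let $T$ be the socle of $e\FF_\ell G$. The ideal $\FF_\ell G\,T$ is a non-zero left $f\FF_\ell G$-module, so $(y-1)^{\ell-1}aT\ne0$ for some $a\in\ZZ_\ell G$. The map $E_\ell\otimes e\ZZ_\ell G\to[y]$, $c^i\otimes b\mapsto y^iab$, is modulo $\ell$ non-zero on the simple socle. It is thus a pure embedding of a projective lattice, and it splits.
\end{proof}

In characteristic $\ell$, the element $(y-1)^{\ell-1}$ is non-zero on a tensor product of non-zero modules as soon as $y$ acts non-trivially on $\ell-1$ of the factors. Indeed, on a product of $\ell-1$ Jordan blocks of size $2$ it acts as $(\ell-1)!$ times the tensor product of the maps $y-1$.

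\section{Subgroups of Direct Products}\label{sec:products}

Let $\VV$ be any variety. A \emph{pivot} of type $(q,p)$, where possibly $p=q$, consists of a group $G\in\VV$, an epimorphism $\theta\colon G\to\ZZ/q$ with kernel $C$, and an element $x\in\OO_p(G)$, such that
\[
\C_G(x)\le C,\qquad [x,G]=[x,C][x,G,G].
\]
If $q\to p$, the Frobenius group of Lemma~\ref{groups}(1), with $1\ne x\in V$, is a pivot.

\begin{lemma}\label{mix}
Let a pivot of type $(q,p)$ be given, with distinguished element of order $e\mid n$. For each $\delta>0$ there are $G\in\VV$, an epimorphism $\theta\colon G\to\ZZ/q$ with kernel $C$, and $x\in C$ of order $e$ with $\C_G(x)\le C$, which have the following property. For all $x'\in x^G$ and $\ell\ne p$, the virtual character $[x]-[x']$ of $U\times C$ is the difference of the characters of two lattices whose direct sum $A$ satisfies $A\preceq\delta[x]$.

For the Frobenius pivot and squarefree $n$ we can even achieve $E_p\otimes A\preceq\delta[x]$.
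\end{lemma}

We call such a triple $(G,\theta,x)$ a \emph{mixer}.

\begin{proof}
Let $(G,\theta,x)$ be the pivot. If $p=q$, we first arrange that $\C_G(x^q)\not\le C$. To do so, take $i$ maximal with $\C_G(x^{q^i})\le C$, and pass to the pivot $(G\times G,\,\theta+\theta,\,(x,x^{q^i}))$.

Let $N=\langle x^G\rangle\le C$, and let $\mu$ be the group of $e$-th roots of unity. For $\psi\in\Irr(N)$ let $\lambda_\psi$ be the distribution of $(\zeta,\theta(a))\in\mu\times\ZZ/q$. Here $a$ is uniformly distributed in $G$, and $\zeta$ is a uniformly chosen eigenvalue of $x^a$ in a representation affording $\psi$. Let $B_\psi$ be the subgroup generated by the differences of points in the support of $\lambda_\psi$.

We claim that $B_\psi\supseteq1\times\ZZ/q$. Otherwise there are an integer $k$, a constant $\gamma$ and a primitive $q$-th root of unity $\omega$ such that $(x^a)^k$ acts as the scalar $\gamma\omega^{\theta(a)}$ for all $a$. This forces $p=q$, and $q\nmid k$ because $\C_G(x^q)\not\le C$. So we may assume $k=1$. Then $\psi$ is linear, and $\psi([x,a]^b)=\omega^{\theta(a)}$ for all $a,b\in G$. Thus $\psi$ is trivial on $[x,C][x,G,G]$ but not on $[x,G]$, a contradiction.

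Now pass to $G^d$, with the sum of the maps $\theta$ and the diagonal element $x$. The distribution belonging to $\psi_1\otimes\dots\otimes\psi_d\in\Irr(N^d)$ is the convolution $\lambda$ of the $\lambda_{\psi_i}$. Some $\psi$ occurs at least $d/|\Irr(N)|$ times among the $\psi_i$. High convolution powers of $\lambda_\psi$ are supported on a coset of $B_\psi$ and are arbitrarily close to uniform there. So, given $\eta>0$, for large $d$ we have
\[
|\lambda(\zeta,j)-\lambda(\zeta,0)|\le\eta\,\lambda(\zeta,0)\qquad\text{for all }\zeta,\ j\text{ and }\psi_1,\dots,\psi_d .
\]

Write again $G$, $C$, $N$ for the new groups. Let $X_j$ be the sum of the $U\times N$-lattices $[x^a]$ with $\theta(a)=j$. These lattices are inflated from a $p$-group, so their decomposition is determined by their characters. The multiplicities in those characters are proportional to the numbers $\lambda(\zeta,j)$. What remains of $X_0\oplus X_j$ after cancelling the common summands of $X_0$ and $X_j$ is therefore $\preceq\eta X_0$. Induction to $C$ turns $X_j$ into $|C|$ copies of $[x^a]$. This proves the first assertion.

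For the Frobenius pivot, $\lambda(\zeta,j)$ is independent of $j$ if some $\psi_i$ is trivial. For $\psi\ne1$ the value $\psi(x^a)$ is not constant, so $B_\psi=\mu\times\ZZ/q$. In all remaining cases $\lambda$ is thus nearly uniform on $\mu\times\ZZ/q$, which gives the second assertion.
\end{proof}

\begin{proposition}\label{two}
If $\VV$ contains pivots of types $(q,p_1)$ and $(q,p_2)$ with $p_1\ne p_2$, then \textup{(ZC1)} fails in $\VV$.
\end{proposition}

\begin{proof}
Let $n$ be the product of the orders of the two distinguished elements. Take mixers $(G_i,\theta_i,x_i)$, with lattices $A_i$ and $\delta=1/(m+1)$. Let $G$ be the kernel of $\theta_1+\theta_2$ on $G_1\times G_2$. Choose $a_i$ with $\theta_i(a_i)=1$ and put $x_i'=x_i^{a_i}$. In $G$ the elements $x_1'x_2$ and $x_1x_2'$ are conjugate to each other, but not to $g=x_1x_2$. Put $D=[g]-[x_1x_2']$. For $\ell\neq p_2$ let $Y=Y^*$ be induced from $[x_1]\otimes A_2$, and for $\ell=p_2$ from $A_1\otimes[x_2]$. Now apply Corollary~\ref{product}.
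\end{proof}

\begin{corollary}\label{Z2}
If \textup{(ZC1)} holds in $\VV$, then at most one arrow $\to$ leaves each prime, and \textup{(Z2)} holds.
\end{corollary}

\begin{proof}
The first assertion is immediate. Suppose that (Z2) fails for $X=Q\rtimes R$. It suffices to find a pivot of type $(q,q)$.

Assume first that $\C_Q(R)$ is not normal. Put $Q_1=[Q,R]$. Then $Z=[Q_1,\C_Q(R)]\ne1$, and after passing to a quotient $Z$ is a minimal normal subgroup, hence central in $Q$. Choose $t\in\C_Q(R)$ and $a\in Q_1$ with $[a,t]\ne1$. Commutation with $t$ is a non-trivial $R$-homomorphism $Q_1\to Z$, so $Z=[Z,R]$ and $Z\cap\langle t\rangle=1$. Let
\[
G=\{(t^i\zeta b,\,b): i\in\ZZ,\ \zeta\in Z,\ b\in Q_1R\}\le X\times X,
\]
with $\theta=i\bmod q$ and $x=(a,a)$. An element centralizing $x$ has $[a,t]^i=1$, so it lies in $C=\ker\theta$. Modulo $[x,C][x,G,G]$ the group $[x,G]$ is generated by $([a,t],1)$. This element lies in $Z\times1=[Z\times1,G]\le[x,G,G]$. So we have a pivot.

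Now let $\C_Q(R)$ be normal, and let $yW\not\subseteq y^X$, where $W=\C_{[y,X]}(R)$. The group $W$ is normal, and $X$ acts on it as a $q$-group. Factor out a normal subgroup inside $W$ which is maximal such that still $yW\not\subseteq y^X$. Take $z\in W$ central of order $q$. Then $yW\subseteq y^X\langle z\rangle$, so $y\not\sim yz^j$ for $q\nmid j$. With $J$ and $k$ as in Lemma~\ref{groups}(2), let $G=X\circ J$ be the central product over $\langle z\rangle$. Put $C=X\C_J(k)$ and $x=yk$. Then $\C_G(x)\le C$, and $[x,G]=[x,C]$ because $z\in[y,X]$.
\end{proof}

For the remaining conditions we combine several perturbations. From now on $n$ is the product of the primes involved, and mixers come from Frobenius pivots. A perturbation is \emph{small} at $\ell$ if its size is at most a constant multiple of $\delta$. All other sizes will be bounded. The constants depend neither on $\delta$ nor on $\ell$. For a normal subgroup $V$ of order prime to $\ell$, put $f_V=1-|V|^{-1}\sum_{v\in V}v$.

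\medskip
\noindent\emph{The perturbation $M_p$, for a prime $p$ at which an arrow ends.} Take a mixer for this arrow, and use $(C,x,[x]-[x'])$ with $x'\in x^G\setminus x^C$. At $\ell\ne p$ it needs nothing, supplies $p$ and is small. At $p$ it needs $p$, with $Y^*=[x]^{\oplus 2}$.

\medskip
\noindent\emph{The perturbation $F_{q\to p}$.} Use $(V\rtimes\langle t\rangle,\,t,\,[v]-[1])$ with $1\neq v\in V$. At every $\ell$ it needs $p$ and $q$, with $Y^*=[t]^{\oplus2}$. At $\ell=q$ we may multiply $Y$ and $Y^*$ by $f_V$. The simple modules of $f_V\FF_q[V\rtimes\langle t\rangle]$ are free over $\langle t\rangle$, so by Lemma~\ref{free} it then supplies $q$.

\begin{proposition}\label{cycle}
If \textup{(ZC1)} holds in $\VV$, then so does \textup{(Z1)}.
\end{proposition}

\begin{proof}
Given an oriented cycle, take $M_p$ for all its primes and $F_{q\to p}$ for all its arrows. At $\ell$, a prime $p\neq\ell$ of the cycle is supplied by $M_p$, which is small. If $\ell$ lies on the cycle, it is supplied by the perturbation of the arrow leaving $\ell$. For small $\delta$, Corollary~\ref{product} gives a counterexample.
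\end{proof}

Assume (Z1) from now on. Let $(P,R,y)$ be a full triple, with $y$ an $s$-element, and let $V$ be a chief factor of $PR$ inside $P$. There is a quotient $X$ of $PR$ in which $V$ is the unique minimal normal subgroup. The image of $y$ is non-trivial, since $P=[P,\langle y^R\rangle]$. Replace it by a power of order $s$. Then
\begin{equation}\label{mono}
y\in X\text{ has order }s,\qquad V\le\langle y^X\rangle .
\end{equation}

\begin{lemma}\label{S}
Let $q\in\NN$ and $q\to p$.
\begin{itemize}
\item[a)] There is a perturbation $S_q$ which needs only $q$. At $\ell\neq q$ it supplies $q$. At $\ell\ne p$ it supplies $p$ and is small.
\item[b)] If $s\Rightarrow q$, there is a perturbation $S_{s\Rightarrow q}$ with the same properties, except that it also needs $s$, and also supplies $s$ at $\ell=s$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove b). For a), omit $G_0$, $x_0$, $y_0$ and $f$ below.

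Let $(P,R,y)$ show that $s\Rightarrow q$. The group $R/\C_R(P)$ is nilpotent by (Z1), since all its prime divisors point to $p$. Orders of fixed point groups are multiplicative along a chief series. So some chief factor $V$ contains an element $x$ which is fixed by $y$ but not by the Sylow $q$-subgroup of $R/\C_R(P)$. Pass to $X$ as in \eqref{mono}. Then $\C_X(x)$ lies in the kernel $C$ of an epimorphism $\theta\colon X\to\ZZ/q$.

Put $G_0=X^s$, and let $\theta_0$ be the sum of the maps $\theta$, with kernel $C_0$. Let $x_0$ and $y_0$ be the diagonal elements, and let $f$ be the product of the $s$ idempotents $f_V$. We check the hypothesis of Lemma~\ref{free} for $C_0$, $y_0$ and $f$. A simple $f\overline{\FF}_sC_0$-module contains a simple $C^s$-module $T_1\otimes\dots\otimes T_s$, with $V$ non-trivial on each $T_i$. By \eqref{mono} some $X$-conjugate of $y$ is non-trivial on $T_i$. As $C_0$ projects onto $X^{s-1}$, we may assume that $y$ itself is non-trivial on $T_1,\dots,T_{s-1}$. So the lemma applies, and after tensoring with $E_p$ we get
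\begin{equation}\label{s1}
E_{\{p,s\}}\otimes f[x_0y_0]\preceq\kappa\,E_p\otimes[x_0y_0]\qquad\text{over $C_0$, for }\ell=s .
\end{equation}

Next let $J\circ J^*$ be the central product over $\langle z\rangle$ of two copies of the group in Lemma~\ref{groups}(2), with elements $k$ and $k^*$. Define $\theta_2$ on it by $k^a=kz^{\theta_2(a)}$, with kernel $C_2$. Put $f'=f_{\langle z\rangle}$ for $\ell\ne q$, and $f'=1$ for $\ell=q$. Since $k^*\sim k^*z$ in $C_2$, the characters of $C_2$ that are non-trivial on $z$ vanish on $\langle k^*\rangle\setminus\{1\}$. Hence
\begin{equation}\label{s2}
E_q\otimes f'[k^*]\preceq q[k^*]\qquad\text{over $C_2$, for }\ell\ne q .
\end{equation}

Finally take a mixer $(G_1,\theta_1,x_1)$ for $q\to p$, with kernel $C_1$. Let $G$ be the kernel of $\theta_0+\theta_1+\theta_2$ on $G_0\times G_1\times(J\circ J^*)$, and put
\[
g=x_0y_0x_1k^*,\qquad D=[x_0x_1k]-[x_0x_1kz].
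\]
An element of $G$ centralizing $x_0x_1$ centralizes $k$, so $D\neq0$. The two classes become equal modulo $z$, and also modulo each copy of $V$. So $D$ is unchanged by $f'$, and by $f$ for $\ell\ne p$. Moreover $x_0x_1kz\sim x_0x_1'k$ for some $x_1'\in x_1^{G_1}$. We induce $Y$ and $Y^*$ from the following lattices for $C_0\times C_1\times C_2$:
\[
\begin{array}{lll}
\ell=p:&[x_0x_1]\otimes f'([k]\oplus[kz]),\quad&([x_0y_0x_1]\otimes f'[k^*])^{\oplus2},\\[2pt]
\ell\ne p:&f[x_0]\otimes A\otimes f'[k],&f[x_0y_0]\otimes A\otimes f'[k^*].
\end{array}
\]
In both rows the two lattices agree on $U_{\{s,q\}'}$. The assertions follow from \eqref{s1}, \eqref{s2} and $E_p\otimes A\preceq\delta[x_1]$.
\end{proof}

\begin{proposition}\label{Z34}
If \textup{(ZC1)} holds in $\VV$, then so do \textup{(Z3)} and \textup{(Z4)}.
\end{proposition}

\begin{proof}
In each case we list perturbations to which Corollary~\ref{product} applies for small $\delta$.

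We begin with (Z4). All primes on a chain of arrows $\Rightarrow$ point to the same prime $p$. For a closed chain take $S_{s\Rightarrow q}$ for all its arrows. At $\ell$, a prime of the chain different from $\ell$ is supplied by the arrow entering it. If $\ell$ lies on the chain, it is supplied by the arrow leaving it. These perturbations are small except at $p$. If two wild primes point to different primes, they lead to two closed chains with different $p$, and these together give a counterexample.

If an arrow $\to$ ends at a wild prime $s$, take the perturbations of a chain from $s$ which stops at its first repetition, and add $M_s$. The latter supplies $s$ at $\ell\ne s$ and is small at $p$. At $\ell=s$ the prime $s$ is supplied by the first arrow of the chain. This proves (Z4).

Suppose that (Z3) fails. So $s\to q\to p$ with $s,q\in\NN$, and a full triple for $s\to q$ has a chief factor $V$ with $\C_V(y)\ne1$. Take the $q$-group $J$ with $k$, $z$ and $\theta_2$ as before, and a mixer $(G_1,\theta_1,x_1)$ for $q\to p$. On the kernel of $\theta_1+\theta_2$ in $G_1\times J$ consider the perturbation $T$ given by
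\[
g=x_1k,\qquad D=[x_1k]-[x_1kz].
\]
At $p$ it needs $q$. At $\ell\ne p$ it needs nothing and is small, with $Y=Y^*$ induced from $A\otimes[k]$.

The group $R/\C_R(P)$ is nilpotent. If $V$ is not central, then its Sylow $s$-subgroup either has no fixed points on $V$ or acts trivially on it. To avoid the second possibility we choose the triple with $R$ an $s$-group, which by nilpotency does not change $[P,\langle y^R\rangle]$.

If now $V$ is not central, then $s\Rightarrow s$. Take $T$ and $S_{s\Rightarrow s}$. The latter supplies $s$ everywhere, and at $p$ it supplies $q$ and is small.

If $V$ is central, pass to $X$ as in \eqref{mono}. Let $X_0$ be the central product over $V$ of $s$ copies of $X$, and let $y_0$ be the product of the copies of $y$. Lemma~\ref{free} and the observation after it give $E_s\otimes f_V[y_0]\preceq\kappa[y_0]$ at $\ell=s$. In the definition of $T$ replace $J$ by $J\circ X_0$, where $V=\langle z\rangle$, and replace $g$ by $x_1ky_0$. At $p$ the new perturbation needs $q$ and $s$. At $\ell\ne p$ it needs $s$ and is small, with $Y^*$ induced from $A\otimes[ky_0]$. At $\ell=s$ we may multiply $Y$ and $Y^*$ by $f_V$. Tensoring the last inequality with $[k]$ and passing to the quotient $\C_J(k)\circ X_0$ shows that it then supplies $s$. Combine it with $S_s$, which supplies $s$ at $\ell\neq s$, and which at $p$ supplies $q$ and is small.
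\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{sufficient}, Corollary~\ref{Z2} and Propositions~\ref{cycle} and~\ref{Z34}.

\section{Special Varieties}\label{sec:special}

\begin{corollary}
Let $G$ be a finite group which has no Sylow tower or is not metanilpotent. Then some section of a direct power of $G$ violates \textup{(ZC1)}.
\end{corollary}

\begin{proof}
These sections form a variety. Under (Z1) we obtained a Sylow tower and \eqref{dec}. There $R/\C_R(P)$ is nilpotent, so $G/\OO_{p',p}(G)$ is nilpotent for all $p$. Hence $G$ is metanilpotent.
\end{proof}

\begin{corollary}
Let $e>1$. Then \textup{(ZC1)} holds for all finite groups of exponent dividing $e$ if and only if $e$ is a prime power.
\end{corollary}

\begin{proof}
Two different prime divisors of $e$ give a cycle $p\to q\to p$. For a prime power there are no arrows.
\end{proof}

\begin{corollary}\label{maximal}
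Let $p$ be a prime. The groups with a normal Sylow $p$-subgroup and a $2$-Engel complement satisfy \textup{(ZC1)}. They form a variety which is maximal with this property. The variety of nilpotent groups is maximal as well.
\end{corollary}

\begin{proof}
In the first variety the arrows are $q\to p$ for all $q\neq p$. So (Z1), (Z3) and (Z4) are clear, and (Z2) is Lemma~\ref{groups}(3). In a larger variety satisfying (ZC1), condition (Z1) permits no further arrow, and (Z2) keeps the $q$-groups $2$-Engel. So it is the same variety. A variety properly containing the nilpotent groups has an arrow and contains all $q$-groups, so it violates (Z2).
\end{proof}

\begin{corollary}
A variety of groups with abelian Sylow subgroups satisfies \textup{(ZC1)} if and only if it satisfies \textup{(Z1)}.

A variety of metabelian groups satisfies \textup{(ZC1)} if and only if \textup{(Z1)} holds and, for each $q\in\NN$, its $q$-groups are $2$-Engel and $Q=[Q,R]\times\C_Q(R)$ for all its groups $Q\rtimes R$ as in \textup{(Z2)}.
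\end{corollary}

\begin{proof}
In the first case $\NN$ is empty. In a metabelian full triple, $P$ and $R/\C_R(P)$ are abelian, so $\C_P(y)=1$. Thus (Z3) and (Z4) hold. In (Z2) the group $[Q,R]$ is abelian and meets $\C_Q(R)$ trivially. So $\C_Q(R)$ is normal exactly when it is a direct factor. The rest of (Z2) then concerns only this factor, and Lemma~\ref{groups}(3) applies.
\end{proof}

Hertweck showed that (ZC1) survives the direct product with a nilpotent group of coprime order \cite[Proposition~8.1]{Her08}. Coprimality alone is not enough.

\begin{corollary}
There are a $\{2,3\}$-group $G$ and a $\{5,11\}$-group $H$ such that \textup{(ZC1)} holds for all sections of direct powers of $G$, and for all those of $H$, but fails for $G\times H$.
\end{corollary}

\begin{proof}
Consider the varieties generated by $\FF_3^2\rtimes D_8$ and by $\FF_{11}^5\rtimes 5^{1+2}$, where $5^{1+2}$ is extraspecial of exponent $5$ and both actions are faithful and irreducible. They satisfy (ZC1) by Corollary~\ref{maximal}. Non-central elements of prime order in $D_8$ and $5^{1+2}$ show that $2\Rightarrow2$ and $5\Rightarrow5$. Let $G$ and $H$ be the groups of $S_{2\Rightarrow2}$ and $S_{5\Rightarrow5}$, and apply Corollary~\ref{product}.
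\end{proof}

\begin{remark}
The counterexamples in the proof of Proposition~\ref{cycle} are direct products of Sylow-by-abelian groups. So the Hall subgroup hypothesis in the theorem of B\"achle, Kimmerle and Serrano \cite[Theorem~3.2]{BKS} cannot be omitted.
\end{remark}

\end{document}
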